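\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gop}{\mathbf{G}}
\newcommand{\Qop}{\mathbf{Q}}
\newcommand{\Uop}{\mathbf{U}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title[Hadamard's formula for arbitrary flows]{Hadamard's formula and the free
field of a symmetric Markov process along an arbitrary flow of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

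\begin{abstract}
Hedenmalm and Nieminen built the planar Gaussian free field from white noise
by means of the Hadamard operator of a smooth flow of domains. We extend
their theorem to every flow of open sets and to the free field of every
transient symmetric standard Markov process with a Green function, local or
not. If the Green function varies continuously along the flow, the Hadamard
operator is canonical and its kernel consists of minimal harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

The Gaussian free field ($\mathrm{GFF}_0$) on a domain $\Omega$ is the centred
Gaussian field whose covariance is the Green function; see \cite{Sh}. When
$\Omega$ is exhausted by growing subdomains $\Omega(t)$, the Markov property
turns the field into a process with independent increments. Hedenmalm and
Nieminen \cite{HN} identified the noise which drives this process for planar
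domains of fixed connectivity with disjoint, $C^2$-smoothly moving boundaries.
In that case Hadamard's variational formula \cite{Had} for the Green function
$G_t$ of $\Omega(t)$ reads
\begin{equation}\label{eq:H0}
  G_t(x,y)=\int_{\Omega(t)}P(x,\zeta)P(y,\zeta)\,\dd\nu(\zeta),
\end{equation}
where $\nu$ is area measure and $P(\cdot,\zeta)$ is the Poisson kernel of the
domain whose boundary passes through $\zeta$. They proved that the
\emph{Hadamard operator}, whose kernel is $P$, is unitary from $L^2(\Omega(t))$
onto $H^1_0(\Omega(t))$. Their main theorem \cite[Thm.~5.1]{HN} says that it
converts one white noise on $\Omega$ into free fields on all the $\Omega(t)$,
with independent increments.

The strongest continuum extension known to us is due to Viklund and Wang
\cite{VW}. They treat foliations of the disc by chord-arc Jordan curves, using
the Loewner--Kufarev equation, and place the noise on a cylinder. Hedenmalm,
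Mozolyako and Panov \cite{HMP} give a version on weighted graphs. In related
work, Izyurov and Kyt\"ol\"a \cite{IK} use Hadamard's formula for slit Loewner
chains, Brownian bubbles along planar Loewner--Kufarev chains are studied in
\cite{LVWW}, and shape derivatives of fractional energies in smooth domains
are computed in \cite{DFW}.

Here we remove all geometric assumptions. We also replace the Laplacian by the
generator of any transient symmetric standard process with a Green function.
This covers all dimensions, measurable coefficients, fractional Laplacians and
diffusions on fractals. We assume no Harnack inequality, heat kernel bound or
continuity of paths. For an \emph{arbitrary} flow of open sets we prove the
following.

First, the continuous part of $t\mapsto G_t$ always has the form
\eqref{eq:H0}, where $\nu$ is a measure on $\Omega$ itself and $P(\cdot,\zeta)$
is a single minimal harmonic function with pole at $\zeta$. The pair $(P,\nu)$
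is unique up to normalization. If points are polar, \eqref{eq:H0} holds with
such kernels if and only if $G_t$ is continuous in $t$
(Theorem~\ref{thm:Had}). Second, the jumps of $G_t$ can be resolved too, with
nonnegative harmonic kernels, at the cost of uniqueness. Thus every flow has a
unitary Hadamard operator (Theorem~\ref{thm:uni}), and the theorem of
Hedenmalm and Nieminen holds for every flow (Theorem~\ref{thm:GFF}). The
intensity of the white noise need no longer be absolutely continuous, even for
the planar Laplacian.

The proof splits a path of the process at its last point to be reached by the
flow. Splitting at an extremum is a classical idea. Conditional independence of
the two pieces goes back to Millar \cite{Mil}, and we obtain it, as Fitzsimmons
\cite{Fit} does for linear diffusions, from an exit system for the process
paired with its running extremum. For L\'evy processes and half-lines,
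\eqref{eq:H0} is a form of the Wiener--Hopf factorization
\cite[Ch.~VI]{Ber}. What we add is that symmetry forces the splitting time to
avoid all stopping times. Motoo's theorem then shows that the path approaches
the splitting point through only one Martin boundary point, however many
lie over it.

Section~\ref{sec:Pre} fixes the setting. In Section~\ref{sec:Had} we prove the
variational formula and study the Hadamard operator. The random fields are
defined in Section~\ref{sec:Random}. Section~\ref{sec:GFF} contains the
construction of the free field and an application to space-filling curves.

\section{Preliminaries}\label{sec:Pre}

\subsection{The process and its Green function}
Let $\Omega$ be a metric space homeomorphic to a Borel subset of a compact
metric space. Let $m$ be a $\sigma$-finite Borel measure on it, and write
$\ip{f,f'}=\int ff'\,\dd m$. Let $(X_r,\Prob_x)$ be a Borel standard process on
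$\Omega$. Thus $X$ is a right-continuous strong Markov process with Borel
transition function which, strictly before its lifetime, has left limits and is
quasi-left-continuous. We put $\Prob_m=\int\Prob_x\,\dd m(x)$, and similarly
for other initial measures. Functions are taken to vanish at the cemetery and
at $X_\infty$. For a Borel set $D\subset\Omega$, let
\[
  T_D:=\inf\{r\ge0:X_r\notin D\},\qquad
  \Gop_Df(x):=\Ex_x\int_0^{T_D}f(X_r)\,\dd r .
\]
Then $T_\Omega$ is the lifetime, and we write $\Gop=\Gop_\Omega$. Throughout
the paper we assume:
\begin{enumerate}
\item[(A1)] The transition function is symmetric with respect to $m$.
\item[(A2)] $\Prob_x(X_r\in\cdot\,)\ll m$ on $\Omega$ for all $x$ and all $r>0$.
\item[(A3)] The process is transient: there is a strictly positive Borel
function $g\in L^2(m)$ with $\ip{g,\Gop g}<\infty$.
\end{enumerate}
Given (A1) and (A3), condition (A2) amounts to the existence of a Green
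function \cite[Sec.~4.2]{FOT}. For open $D$, the operator $\Gop_D$ then has a
canonical symmetric kernel $G_D(x,y)$, which increases with $D$. We fix $g$ and
use the test functions
\[
  \Test:=\{f\text{ Borel}:|f|\le Cg\text{ for some constant }C\}.
\]

The basic example is Brownian motion with generator $\Delta$ in a Greenian open
subset of $\R^d$ or of a Riemannian manifold. Others are uniformly elliptic
symmetric diffusions with measurable coefficients, symmetric stable processes,
and Brownian motion on the Sierpi\'nski gasket or carpet, each killed so as to
be transient. Transient random walks on weighted graphs are included as well.

A Borel set is \emph{polar} if $\Prob_m$-a.e.\ path avoids it, and ``q.e.''
means outside a polar set. We recall a consequence of quasi-left-continuity
\cite[Sec.~I.10]{BG}: for each Borel set $D$, almost surely,
\begin{equation}\label{eq:left}
  X_{r-}\in D\qquad\text{for all }0<r<T_D .
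\end{equation}

\subsection{The energy space}\label{sec:energy}
Let $H$ be the extended Dirichlet space of $X$, a separable Hilbert space with
inner product $\En$. For the Laplacian in a bounded domain this is
$H^1_0(\Omega)$. Elements of $H$ are taken quasi-continuous, and
$H(D):=\{v\in H:v=0\text{ q.e.\ off }D\}$. We use the following standard facts.
See \cite[Secs.~1.5, 2.2, 4.2--4.4, 5.1]{FOT}, and \cite[Chs.~1--4]{CF} for the
present generality.
\begin{enumerate}
\item[(F1)] For $f\in\Test$ we have $\Gop f\in H$ and
$\En(\Gop f,v)=\ip{f,v}$ for all $v\in H$. In particular $\Gop\Test$ is dense
in $H$.
\item[(F2)] If $D$ is Borel and finely open, the orthogonal projection of
$\Gop f$ onto $H(D)$ is $\Gop_Df$. The process killed at $T_D$ satisfies our
standing assumptions on the state space $D$, and its energy space is $H(D)$.
\item[(F3)] Let $D\subset D'$ be open, and let $0\le f,f'\in\Test$ vanish off
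$D$. If $\omega_f$ denotes the distribution of $X_{T_D}$ under $\Prob_{fm}$,
then
\[
  \ip{f,(\Gop_{D'}-\Gop_D)f'}=\iint G_{D'}\,\dd\omega_f\,\dd\omega_{f'} .
\]
\item[(F4)] If a Borel set $B$ is not polar, there is a nonzero positive
continuous additive functional $A$ with $\dd A$ carried by $\{r:X_r\in B\}$.
It can be chosen to be, $\Prob_m$-a.e., a locally uniform limit of functionals
$\int_0^rf_n(X_u)\,\dd u$.
\end{enumerate}
In (F4) one takes the functional of a measure of finite energy carried by $B$.
The approximation is part of its construction in \cite[Thm.~5.1.1]{FOT}.

\subsection{Martin kernels}
Let $D$ be open. A Borel function $h\ge0$, finite a.e.\ and zero off $D$, is
\emph{$D$-excessive} if $\Ex_x[h(X_r);r<T_D]\uparrow h(x)$ as $r\downarrow0$,
for every $x$. By (A2), two such functions which agree a.e.\ agree everywhere.
Doob's $h$-process with initial measure $hm$ is the measure $\Prob^h$ on
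right-continuous paths in $D$, with lifetime $\ell\in(0,\infty]$, such that
\begin{equation}\label{eq:hpath}
  \int_{\{S<\ell\}}Z\,\dd\Prob^h=\Ex_m\bigl[Z\,h(X_S);S<T_D\bigr]
\end{equation}
for stopping times $S$ and $\mathcal F_S$-measurable $Z\ge0$
\cite[\S62]{Sharpe}. It is determined by \eqref{eq:hpath} for constant rational
$S$.

We say that $h$ has its \emph{pole at} $\zeta\in\Omega\sm D$ if $h\neq0$ and
$\Prob^h$-a.e.\ path tends to $\zeta$ as $r\uparrow\ell$. Then
$\zeta\in\partial D$. Moreover $h$ is \emph{harmonic in $D$}, by which we mean
that
\[
  h(x)=\Ex_x\,h(X_{T_U}),\qquad x\in U,
\]
for every open $U$ at positive distance from $\Omega\sm D$. Indeed, $T_U<\ell$
holds $\Prob^h$-a.e., so \eqref{eq:hpath} gives the identity a.e.\ in $U$, and
both sides, restricted to $U$, are $U$-excessive.

We call $h$ \emph{minimal} if in every decomposition $h=h_1+h_2$ into
$D$-excessive functions, $h_1$ is a multiple of $h$. A minimal $h$ with pole at
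$\zeta$ is a \emph{Martin kernel of $D$ at $\zeta$}. For the Laplacian and a
smooth domain $D$, these are the positive multiples of the Poisson kernel. In
a rough domain a boundary point may carry many Martin kernels, or none.

\begin{lem}\label{le:lin}
The map $h\mapsto\Prob^h$ commutes with mixtures, as long as the mixed function
$h$ satisfies $\ip{g,h}<\infty$. In particular, suppose that
\[
  h=\int h_\zeta\,\dd\alpha(\zeta)=\int h'_\zeta\,\dd\alpha'(\zeta)\quad
  \text{a.e.},\qquad \ip{g,h}<\infty,
\]
where $\alpha,\alpha'$ are $\sigma$-finite and $h_\zeta,h'_\zeta$ are
measurable families of $D$-excessive functions with pole at $\zeta$. Then
$\ip{f,h_\zeta}\,\dd\alpha(\zeta)=\ip{f,h'_\zeta}\,\dd\alpha'(\zeta)$ for all
$f\in\Test$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:hpath} is linear in $h$, which gives the first
assertion. For the second, both measures are the image of $f(X_0)\Prob^h$ under
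the map which sends a path to its terminal limit.
\end{proof}

\section{Hadamard's formula and the Hadamard operator}\label{sec:Had}

\subsection{The variational formula}
A \emph{flow} is a family of open sets $\Omega(t)$, $0\le t\le1$, with
\[
  \Omega(1)=\Omega,\qquad \Omega(t)=\bigcup_{s<t}\Omega(s).
\]
In particular $\Omega(0)=\emptyset$. Left-continuity is only a normalization:
imposing it on an increasing family changes $H(\Omega(t))$ for at most
countably many $t$. Equivalently, $\Omega(t)=\{\tau<t\}$, where the
\emph{arrival time} $\tau\colon\Omega\to[0,1)$ is an arbitrary upper
semicontinuous function.

Let $G_t$, $\Gop_t$ and $H_t$ be the Green function, Green operator and energy
space of $\Omega(t)$, and let $\Pi_t$ be the orthogonal projection onto $H_t$.
The subscript $t+$ denotes the limit from the right. Thus
\begin{equation}\label{eq:Hplus}
  H_{t+}=\bigcap_{s>t}H_s=H(\{\tau\le t\}).
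\end{equation}
Put
\[
  J:=\{t\in[0,1):H_{t+}\ne H_t\},\qquad I:=[0,1)\sm J .
\]
Since $G_{t+}\ge G_t$ and $g>0$, the set $J$ consists of the discontinuities of
the increasing function $t\mapsto\ip{g,\Gop_tg}$. So it is countable. The flow
is called \emph{continuous} if $J=\emptyset$.

A \emph{Hadamard pair} consists of a $\sigma$-finite Borel measure $\nu$ on
$\Omega$ and a Borel function $P\ge0$ on $\Omega\times\Omega$ such that, for
$\nu$-a.e.\ $\zeta$, the function $P(\cdot,\zeta)$ is
$\Omega(\tau(\zeta))$-excessive with pole at $\zeta$. For a positive function
$c(\zeta)$, we regard $(cP,c^{-2}\nu)$ as \emph{equivalent} to $(P,\nu)$.

\begin{thm}\label{thm:Had}
The following hold for every flow.

\smallskip
\textup{(a)} There is a Hadamard pair $(P,\nu)$ such that for all $t$, and
$m\otimes m$-a.e.\ $(x,y)$,
\begin{equation}\label{eq:H}
  G_t(x,y)=\int_{\Omega(t)}P(x,\zeta)P(y,\zeta)\,\dd\nu(\zeta)
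  +\sum_{s\in J,\ s<t}(G_{s+}-G_s)(x,y).
\end{equation}
The measure $\nu$ is finite and charges no level set of $\tau$. For
$\nu$-a.e.\ $\zeta$, the function $P(\cdot,\zeta)$ is a Martin kernel of
$\Omega(\tau(\zeta))$ at $\zeta$, and $\ip{g,P(\cdot,\zeta)}=1$.

\smallskip
\textup{(b)} Every Hadamard pair which satisfies \eqref{eq:H} for all $t$ is
equivalent to this one.

\smallskip
\textup{(c)} Suppose that points are polar. Then some Hadamard pair satisfies
\eqref{eq:H0} for all $t$ if and only if the flow is continuous.
\end{thm}

\begin{rem}\label{rem:smooth}
For the flows of \cite{HN}, the classical formula and parts (b), (c) show that
$(P,\nu)$ is equivalent to the Poisson kernel with area measure. In general
area measure does not suffice. Let $\Omega$ be the unit disc, and consider a
flow with $\Omega(t)=\Omega\sm[2t-1,1)$ for $t\ge\frac12$. The level sets of
$\tau$ at heights $t\ge\frac12$ are points, so by \eqref{eq:Hplus} there are no
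jumps there. Hence $\nu$ gives the slit $[0,1)$ the positive mass
$\ip{g,(\Gop_1-\Gop_{1/2})g}$.
\end{rem}

We prepare the proof with four lemmas.

\subsection{The highest point of a path}
Let $W$ be the space of c\`adl\`ag paths $w\colon[0,\ell]\to\Omega$ of finite
duration $\ell=\ell(w)>0$. It is a universally measurable subset of a Polish
space, so regular conditional laws exist on it. Define
\[
  \mu^\ell:=\Prob_m\bigl(X|_{[0,\ell]}\in\cdot\,;\ \ell<T_\Omega\bigr),\qquad
  \mu:=\int_0^\infty\mu^\ell\,\dd\ell .
\]
By (A1), these measures are invariant under time reversal. Reversed paths are
always made right-continuous.

Let $M(w)$ be the maximum of $\tau$ on the closure of the range of $w$, which
is compact. A \emph{maximum time} is a time $r$ at which $\tau(w_r)$ or
$\tau(w_{r-})$ equals $M(w)$. We write $M_r=M(X|_{[0,r]})$ for $r<T_\Omega$,
and $M_r=1$ otherwise. By \eqref{eq:left}, the events $\{M_r<t\}$ and
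$\{r<T_{\Omega(t)}\}$ agree almost surely. Hence
\begin{equation}\label{eq:Gmu}
  \ip{f,\Gop_tf'}=\int_{\{M<t\}}f(w_0)f'(w_\ell)\,\dd\mu(w),
  \qquad f,f'\in\Test .
\end{equation}
In particular, $t\in I$ if and only if $\mu(M=t)=0$.

Call $r$ a \emph{right peak} of $w$ if $\tau(w_r)\in I$ and
$M(w|_{[r,r+\epsilon]})=\tau(w_r)$ for some $\epsilon>0$.

\begin{lem}\label{le:max}
\textup{(a)} If $S$ is a stopping time, then $\Prob_m$-a.e.\ $S$ is not a right
peak of $X$.

\textup{(b)} For $\mu$-a.e.\ $w$ with $M(w)\in I$, there is exactly one maximum
time $\sigma$. It lies in $(0,\ell)$, and $w$ is continuous at $\sigma$.
\end{lem}

\begin{proof}
Consider the Borel set
\[
  B:=\{x:\tau(x)\in I\text{ and }\Prob_x(M_\ell=\tau(x))>0
  \text{ for some }\ell>0\}.
\]
By Blumenthal's zero-one law, the $\Prob_x$-probability that $0$ is a right
peak is $1_B(x)$.

\emph{Step 1: $m(B)=0$.} Let $J'$ be the countable set of levels $t$ with
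$m(\tau=t)>0$. For $t\in I$ we have $m(B\cap\{\tau=t\})=0$, because
$\mu(M=t)=0$. So it suffices to exclude that $B\sm\tau^{-1}(J')$ has positive
measure. Suppose that it has, and put
$a_r(x)=\Ex_x[g(X_r);M_r=\tau(x)]$. For some $\ell$, the set
$\{a_\ell>0\}\sm\tau^{-1}(J')$ has positive measure, and on it $a_r>0$ for all
$r<\ell$. The measure $g(w_0)g(w_\ell)\mu^\ell$ is finite. By the Markov
property and reversal, it gives the event
$E_r=\{\tau(w_r)=M(w)\notin J'\}$ the mass
\[
  \int_{\{\tau\notin J'\}}a_r\,a_{\ell-r}\,\dd m>0,\qquad 0<r<\ell .
\]
The set $\{(x,y):\tau(x)=\tau(y)\notin J'\}$ is $m\otimes m$-null, so by (A2)
the events $E_r$ are pairwise almost disjoint. A finite measure admits no such
uncountable family.

\emph{Step 2: uniqueness.} Let $t\in I$, $x\in\Omega(t)$ and $\ell>0$. Choose
$\epsilon_k\downarrow0$ with $\mu^{\ell-\epsilon_k}(M=t)=0$. By (A2) and the
Markov property at $\epsilon_k$,
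\[
  \Prob_x(M_\ell=t)\le\Prob_x(M_{\epsilon_k}\ge t)\longrightarrow0 .
\]
So for $x\notin B$ and every $\ell$, the law of $M_\ell$ under $\Prob_x$ has no
atom in $I$. By Step~1 and the Markov property at a fixed $r\in(0,\ell)$, the
event $M(w|_{[0,r]})=M(w|_{[r,\ell]})\in I$ is therefore $\mu^\ell$-null. Taking
all rational $r$, we see that for every $\ell$, $\mu^\ell$-a.e.\ path with
$M\in I$ has only one maximum time $\sigma$. Step~1 gives $\sigma\ne0$, and
reversal gives $\sigma\ne\ell$.

\emph{Step 3: $B$ is polar.} If not, take $A$ as in (F4). Apply the strong
Markov property at the times $\inf\{r:A_r>a\}$ and integrate over $a$. This
shows that for $\mu^\ell$-a.e.\ path, $\dd A$-a.e.\ time is a right peak. Since
$A$ is a limit of functionals $\int f_n(X_u)\,\dd u$, reversing the path
replaces $\dd A$ by its mirror image. Also, $\dd A$ does not charge the jump
times. Hence $\dd A$-a.e.\ time is a peak from both sides. Such a time is a
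maximum time of the restriction of the path to some rational interval, and the
maximum lies in $I$. By Step~2 there are only countably many of these times.
As $A$ is continuous, it vanishes, which is a contradiction.

Part (a) follows from Step~3 and the strong Markov property. The jump times of
$X$ are covered by countably many stopping times. So by (a), the paths which
jump at $\sigma$ and have $\tau(w_\sigma)=M\in I$ form a null set. By reversal,
so do those which jump at $\sigma$ and have $\tau(w_{\sigma-})=M\in I$.
\end{proof}

Let $W^\circ$ be the set of paths with $M\in I$ and the properties in
Lemma~\ref{le:max}(b). On it we define
\[
  \zeta:=w_\sigma,\qquad w^-:=\text{the reversal of }w|_{[0,\sigma]},\qquad
  w^+:=w_{\sigma+\,\cdot}\,.
\]
Both $w^-$ and $w^+$ start at $\zeta$. They are \emph{arms}, by which we mean
paths with $M\in I$ whose only maximum time is $0$. The measure
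\[
  \mu^\circ:=g(w_0)g(w_\ell)\,\mu|_{W^\circ}
\]
is finite by (A3). \emph{We define $\nu$ as the distribution of $\zeta$ under
$\mu^\circ$.} It charges no level set of $\tau$, since $\tau(\zeta)=M\in I$.

\subsection{Splitting at the highest point}
We quote two theorems about a Borel right process $Y$ with shifts $\theta_r$.
The cemetery is treated as an ordinary absorbing state.

\smallskip
\emph{Exit systems} \cite[Thm.~4.1]{Mai}. Let $K$ be a Borel set of states, and
let $\Gamma$ be the set of left endpoints $r>0$ of the intervals contiguous to
the closure of $\{r:Y_r\in K\}$. There are a finite additive functional $L$ and
a universally measurable kernel $n$ from states to paths such that, for every
initial law, every optional $Z\ge0$ and every measurable $\Lambda\ge0$,
\begin{equation}\label{eq:exit}
  \Ex\sum_{r\in\Gamma}Z_r\,\Lambda\circ\theta_r
  =\Ex\int_0^\infty Z_r\,n(Y_r,\Lambda)\,\dd L_r .
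\end{equation}

\emph{Motoo's theorem} \cite[\S66]{Sharpe}. If $A$ and $A'$ are finite positive
continuous additive functionals with $\dd A\ll\dd A'$ almost surely, then
$\dd A_r=k(Y_r)\,\dd A'_r$ almost surely, for a universally measurable function
$k$.

\smallskip
Let $\mathcal G_j$ be the $\sigma$-field on $W^\circ$ generated by $w^-$
stopped at time $1/j$. The \emph{germ field} $\bigcap_j\mathcal G_j$ records how
the path arrives at $\zeta$.

\begin{lem}\label{le:split}
\textup{(a)} Under $\mu^\circ$, the arms $w^-$ and $w^+$ are conditionally
independent and identically distributed given $\zeta$.

\textup{(b)} For $\nu$-a.e.\ $\zeta$, the germ field is trivial under the
conditional law given $\zeta$.
\end{lem}

\begin{proof}
On the Borel set $\{(x,t):\tau(x)\le t<1\}$, let $Y$ be the process which,
started at $(x,t)$, equals $(X_r,t\vee M_r)$ and dies with $X$. It is
right-continuous because $\tau$ is upper semicontinuous. It is strong Markov
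because $M_{r+u}=M_r\vee(M_u\circ\theta_r)$, and its transition function is
Borel. So it is a Borel right process. We take $K$ to be the graph of $\tau$,
and start $Y$ on $K$ with $X_0$ distributed according to $gm$.

For $0<r<T_\Omega$, let $X^{(r)}$ be the reversal of $X|_{[0,r]}$. Let $\chi_r$
be the indicator of the event that $0<r<T_\Omega$, that $X_{r-}=X_r$, and that
$X^{(r)}$ is an arm. For bounded Borel functions $F,F'\ge0$ on $W$, put
\[
  Z_r=\chi_rF(X^{(r)}),\qquad
  \Lambda=\int_0^{T_\Omega}1_{\{X|_{[0,u]}\text{ is an arm}\}}
  F'(X|_{[0,u]})\,g(X_u)\,\dd u .
\]
The process $Z$ is optional, being a measurable function of $r$ and the path
stopped at $r$. If $Z_r\,\Lambda\circ\theta_r>0$, then $Y_r\in K$,
$r\in\Gamma$, and $r$ is a right peak. Moreover, $X|_{[0,r+u]}$ lies in
$W^\circ$ with $\sigma=r$ exactly when $\chi_r=1$ and the piece over $[r,r+u]$
is an arm. So the left side of \eqref{eq:exit} is
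$\int F(w^-)F'(w^+)\,\dd\mu^\circ$.

The jump times of $L$ are covered by countably many stopping times. If we
restrict $Z$ to these times, the left side of \eqref{eq:exit} vanishes by
Lemma~\ref{le:max}(a), and hence so does the right side. We may therefore
replace $L$ by its continuous part $L^c$, which is again an additive
functional. Writing $\kappa(x,F')=n((x,\tau(x)),\Lambda)$, we obtain
\begin{equation}\label{eq:arms}
  \int F(w^-)F'(w^+)\,\dd\mu^\circ
  =\Ex_{gm}\int_0^\infty\chi_rF(X^{(r)})\,\kappa(X_r,F')\,\dd L^c_r .
\end{equation}

(a) Since $\mu^\circ$ is finite, only times with $0<\kappa(X_r,1)<\infty$
contribute to \eqref{eq:arms}. The right side does not change if $F'$ is
replaced by $1$ and $F(v)$ by $F(v)\kappa(v_0,F')/\kappa(v_0,1)$. Hence the
conditional expectation of $F'(w^+)$ given $w^-$ is
$\kappa(\zeta,F')/\kappa(\zeta,1)$, a function of $\zeta$. This is conditional
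independence. Reversal preserves $\mu^\circ$ and $\zeta$ and interchanges the
arms, so their conditional laws agree.

(b) Let $0\le F\le1$. Write the conditional expectation of $F(w^-)$ given
$\mathcal G_j$ as $F_j(w^-)$, where $0\le F_j\le1$ is a Borel function of the
path stopped at time $1/j$. Put $F_\infty=\limsup_jF_j$, and
\[
  \xi_r:=F_\infty(X^{(r)})\quad(0<r<T_\Omega),\qquad
  \xi_r:=0\quad\text{otherwise}.
\]
The process $\xi$ is optional. Since $F_\infty$ depends only on an arbitrarily
short initial piece of its argument, $\xi_{u+r}=\xi_r\circ\theta_u$ for $r>0$.
Therefore $\int_0^r\xi\,\dd L^c$ is a continuous additive functional of $Y$. By
Motoo's theorem, $\xi_r=k(Y_r)$ for $\dd L^c$-a.e.\ $r$, almost surely. As only
one initial measure is involved, we may take $k$ Borel. Now \eqref{eq:arms}
shows that
\[
  F_\infty(w^-)=k(\zeta,\tau(\zeta))\qquad\mu^\circ\text{-a.e.}
\]

Each $\mathcal G_j$ is countably generated, and $\zeta$ is
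$\mathcal G_j$-measurable. So for $\nu$-a.e.\ $\zeta$, $F_j(w^-)$ is the
conditional expectation of $F(w^-)$ given $\mathcal G_j$ also under the
conditional law given $\zeta$. By reverse martingale convergence under that
law, the conditional expectation of $F(w^-)$ given the germ field is
$F_\infty(w^-)$, which is constant. Letting $F$ run through the indicators of a
countable generating algebra proves (b).
\end{proof}

Let $\pi_\zeta$ be the conditional law of $w|_{[0,\sigma)}$ given $\zeta$,
divided by $g(w_0)$. Let $\eta_\zeta$ be the distribution of the initial point
under $\pi_\zeta$. It is carried by $\Omega(\tau(\zeta))$, and
$\int g\,\dd\eta_\zeta=1$.

\begin{lem}\label{le:h}
There is a Borel function $P\ge0$ such that for $\nu$-a.e.\ $\zeta$, the function
$h=P(\cdot,\zeta)$ is excessive for $D=\Omega(\tau(\zeta))$, and
$\eta_\zeta=hm$, $\pi_\zeta=\Prob^h$. In particular, $h$ has its pole at
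$\zeta$.
\end{lem}

\begin{proof}
Fix $r>0$ and put $w'=w_{r+\,\cdot}$ on $\{r<\ell\}$. By the Markov property and
symmetry, the joint distribution under $\mu$ of $w'$ and the reversal of
$w|_{[0,r]}$ is obtained as follows: choose $w'$ according to $\mu$, and run $X$
from $w'_0$ for time $r$, keeping only surviving paths. We have $w\in W^\circ$
and $r<\sigma$ if and only if $w'\in W^\circ$ and $M(w|_{[0,r]})<M(w')$. In
that case $\zeta(w)=\zeta(w')$. Disintegrating with respect to $\zeta$ gives
\begin{equation}\label{eq:pi}
  \int_{\{r<\sigma\}}Z(w|_{[0,r]})\,\dd\pi_\zeta
  =\int\Ex_x\bigl[Z(X^{(r)});r<T_D\bigr]\,\dd\eta_\zeta(x).
\end{equation}
For $\nu$-a.e.\ $\zeta$, this holds simultaneously for all rational $r>0$ and
all Borel $Z\ge0$.

Let $p^D_r$ denote the transition operator of the process killed at $T_D$.
Taking for $Z$ a function of the initial point, we see that
$\eta_\zeta p_r^D\uparrow\eta_\zeta$ as $r\downarrow0$ through the rationals. By
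(A2), $\eta_\zeta=h_0m$ for a density $h_0=h_0(\cdot,\zeta)$, which can be chosen
jointly Borel. By symmetry, $p^D_rh_0\le h_0$ a.e.\ for rational $r$. The same
holds for all $r>0$, by the $L^2$-continuity of the semigroup applied to
$h_0\wedge Cg$, $C\to\infty$. By (A2) again, $p^D_rh_0(x)$ increases as
$r\downarrow0$ at every point $x$. Its limit
\[
  P(x,\zeta):=\lim_{j\to\infty}
  \Ex_x\bigl[h_0(X_{1/j},\zeta);M_{1/j}<\tau(\zeta)\bigr]
\]
is jointly Borel, is $D$-excessive in $x$, and equals $h_0$ a.e. We set $P=0$
for the exceptional $\zeta$. Inserting $\eta_\zeta=hm$ in \eqref{eq:pi} and
reversing time gives \eqref{eq:hpath} for rational $S=r$. So
$\pi_\zeta=\Prob^h$. Finally, paths in $W^\circ$ are continuous at $\sigma$, so
$\pi_\zeta$-a.e.\ path tends to $\zeta$.
\end{proof}

\begin{lem}\label{le:min}
For $\nu$-a.e.\ $\zeta$, the function $h=P(\cdot,\zeta)$ is minimal.
\end{lem}

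\begin{proof}
Fix $\zeta$ as in Lemmas~\ref{le:split}(b) and~\ref{le:h}. Let $h=h_1+h_2$ with
$D$-excessive summands. Then $\Prob^h=\Prob^{h_1}+\Prob^{h_2}$, so
$\Prob^{h_1}=\rho\,\Prob^h$ with $0\le\rho\le1$. Let $S_k$ be the exit time from
$U_k=\{x:\operatorname{dist}(x,\Omega\sm D)>1/k\}$. The path tends to
$\zeta\notin D$, so $S_k<\sigma$. For each $r<\sigma$, the closure of its range
over $[0,r]$ is a compact subset of $D$, so $S_k\uparrow\sigma$.

We work under the probability measure $g(w_0)\Prob^h$. By \eqref{eq:hpath}, the
conditional expectation of $\rho$ given $\mathcal F_{S_k}$ is
$(h_1/h)(w_{S_k})$. These $\sigma$-fields generate the whole path, so
\[
  \rho=\lim_{k\to\infty}(h_1/h)(w_{S_k})\quad\text{almost surely}.
\]
This limit can be computed from any terminal piece of the path, since for large
$k$ that piece exits $U_k$ at the same point as the whole path does. So $\rho$
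agrees almost surely with a function measurable for the germ field, and it is
therefore a constant $c$. Comparing initial measures gives $h_1=ch$ a.e., hence
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Had}]
(a) By Lemmas~\ref{le:split}(a) and~\ref{le:h}, the distribution of
$(w_0,w_\ell,\zeta)$ under $\mu|_{W^\circ}$ is
$P(x,\zeta)P(y,\zeta)\,\dd m(x)\,\dd m(y)\,\dd\nu(\zeta)$. By
Lemma~\ref{le:max}(b), the set $\{M<t\}$ is, up to a null set, the disjoint
union of $W^\circ\cap\{\zeta\in\Omega(t)\}$ and the sets $\{M=s\}$ with $s\in J$,
$s<t$. So \eqref{eq:Gmu} gives \eqref{eq:H}. The other assertions have been
proved above.

For later use, let $\lambda$ be the image of $\nu$ under $\tau$, and
disintegrate
\begin{equation}\label{eq:polar}
  \nu=\int_0^1\nu_t\,\dd\lambda(t),
\end{equation}
where $\nu_t$ is a probability measure on $\{\tau=t\}$ for $\lambda$-a.e.\ $t$.

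(b) Let $(P',\nu')$ be another such pair. Integrating \eqref{eq:H} against
$g\otimes g$ shows that $\ip{g,P'(\cdot,\zeta)}$ is finite for $\nu'$-a.e.\
$\zeta$, and it is positive. Passing to an equivalent pair, we may assume that
it equals $1$. Then $\nu'(\Omega(t))=\nu(\Omega(t))$ for all $t$, so
$\nu'=\int\nu'_t\,\dd\lambda(t)$ with the same $\lambda$. Next integrate
\eqref{eq:H} against $(g1_B)\otimes g$, with $B$ in a countable generating
algebra, and differentiate with respect to $\lambda$. For $\lambda$-a.e.\ $t$
this gives
\[
  \int P'(\cdot,\zeta)\,\dd\nu'_t(\zeta)=\int P(\cdot,\zeta)\,\dd\nu_t(\zeta)
  \quad\text{a.e.}
\]
Lemma~\ref{le:lin} with $f=g$ yields $\nu'_t=\nu_t$. With $f=g1_B$ it then
yields $P'(\cdot,\zeta)=P(\cdot,\zeta)$ for $\nu_t$-a.e.\ $\zeta$.

(c) Continuity is sufficient by (a). Conversely, let the Hadamard pair
$(P',\nu')$ satisfy \eqref{eq:H0}, and write
$P'_f(\zeta)=\ip{f,P'(\cdot,\zeta)}$. Fix $t<1$ and put $D=\Omega(t)$. Then
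\begin{equation}\label{eq:jump}
  \ip{f,(\Gop_{t+}-\Gop_t)f'}=\int_{\{\tau=t\}}P'_fP'_{f'}\,\dd\nu',
  \qquad f,f'\in\Test .
\end{equation}
Let $f,f'\ge0$ vanish off $D$. Let $X,X'$ be two copies of the process under
$\Prob_{fm}\otimes\Prob_{f'm}$, and let $T,T'$ be their exit times from $D$. We
claim that for Borel sets $B,B'$,
\begin{equation}\label{eq:diag}
  \int_{\{\tau=t\}\cap B\cap B'}P'_fP'_{f'}\,\dd\nu'
  =\Ex\bigl[G_{t+}(X_T,X'_{T'});\ X_{T-}\in B,\ X'_{T'-}\in B'\bigr].
\end{equation}
For $B=B'=\Omega$ this follows from \eqref{eq:jump}, (F3) and dominated
convergence. If $\phi\ge0$ and $h(x)=1_D(x)\Ex_x\phi(X_T)$ is finite a.e., then
$h$ is $D$-excessive, and $\Prob^h$ is the distribution of $X|_{[0,T)}$ under
$\phi(X_T)\Prob_{1_Dm}$. For fixed $f'$ and $B=B'=\Omega$, the two sides of
\eqref{eq:diag} are thus the integrals of $f$ against one $D$-excessive
function, written in two ways. Comparing terminal limits by
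Lemma~\ref{le:lin} gives the claim for all $B$. The same argument in the second
variable gives it for all $B'$.

Taking $B$ and $B'$ disjoint, we see that the expectation in \eqref{eq:diag} is
carried by the event $X_{T-}=X'_{T'-}$. Points are polar, so by \eqref{eq:left}
the distribution of $X_{T-}$ on $\{T<T_\Omega\}$ has no atoms. That event
therefore contributes nothing, and both sides of \eqref{eq:diag} vanish. Take
$f=f'=g1_D$, and note that $P'_f=P'_g$ on $\{\tau=t\}$. Then \eqref{eq:jump}
gives $\ip{g,(\Gop_{t+}-\Gop_t)g}=0$, that is, $t\notin J$.
\end{proof}

\subsection{The Hadamard operator}
With the pair of Theorem~\ref{thm:Had}(a), define
\begin{equation}\label{eq:Q}
  \Qop_t\psi(x):=\int_{\Omega(t)}P(x,\zeta)\psi(\zeta)\,\dd\nu(\zeta),\qquad
  \Qop_t^*f(\zeta):=1_{\Omega(t)}(\zeta)\,\ip{f,P(\cdot,\zeta)}
\end{equation}
for $\psi\in L^2(\nu)$ and $f\in\Test$. We omit the index when $t=1$. The first
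integral converges absolutely for a.e.\ $x$, since
$\ip{g,\Qop|\psi|}=\int|\psi|\,\dd\nu<\infty$. Let
\[
  H^c:=H\ominus\bigoplus_{s\in J}(H_{s+}\ominus H_s),
\]
so that $H^c=H$ for a continuous flow.

\begin{prop}\label{prop:uni}
The operator $\Qop$ is unitary from $L^2(\nu)$ onto $H^c$, and
$\Pi_t\Qop=\Qop_t$ for all $t$.
\end{prop}

The proof follows the plan of \cite[Prop.~3.2]{HN}, with Lemma~\ref{le:lin}
replacing the injectivity of the Poisson extension.

\begin{proof}
The projection $\Pi^c$ onto $H^c$ commutes with every $\Pi_t$. By (F1) and (F2),
formula \eqref{eq:H} says that
\begin{equation}\label{eq:iso}
  \int_{\Omega(t)}(\Qop^*f)^2\,\dd\nu=\|\Pi_t\Pi^c\Gop f\|_H^2,
  \qquad f\in\Test .
\end{equation}
Taking $t=1$, we see that $\Gop f\mapsto\Qop^*f$ extends to a partial isometry
$\Uop\colon H\to L^2(\nu)$ with initial space $H^c$. Its adjoint is $\Qop$,
because
\[
  \ip{f,\Uop^*\psi}=\En(\Gop f,\Uop^*\psi)=\int\psi\,\Qop^*f\,\dd\nu
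  =\ip{f,\Qop\psi}.
\]
By \eqref{eq:iso}, $\|1_{\Omega(t)}\Uop v\|=\|\Uop\Pi_tv\|$ for all $v\in H$. So
$\Uop v$ vanishes off $\Omega(t)$ if $v\in H_t$, and on $\Omega(t)$ if
$v\perp H_t$. Hence $1_{\Omega(t)}\Uop=\Uop\Pi_t$, and taking adjoints gives
$\Qop_t=\Pi_t\Qop$.

It remains to prove that $\Qop$ is injective. If $\Qop\psi=0$, then
$\Qop_t\psi=0$ for all $t$. Differentiating with respect to $\lambda$, as in the
proof of Theorem~\ref{thm:Had}(b), we find that for $\lambda$-a.e.\ $t$,
\[
  \int P(\cdot,\zeta)\psi_+(\zeta)\,\dd\nu_t(\zeta)
  =\int P(\cdot,\zeta)\psi_-(\zeta)\,\dd\nu_t(\zeta)\quad\text{a.e.},
\]
where $\psi_\pm$ are the positive and negative parts of $\psi$.
Lemma~\ref{le:lin} gives $\psi_+\nu_t=\psi_-\nu_t$. So $\psi=0$ $\nu$-a.e.
\end{proof}

Our class of processes is stable under killing outside a finely open set. This
allows us to apply the proposition once more inside each jump.

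\begin{thm}\label{thm:uni}
For every flow, there are a finite Borel measure $\hat\nu$ on $\Omega$ and a
Borel kernel $\hat P\ge0$, which agree with $\nu$ and $P$ for
$\tau(\zeta)\notin J$, and have the following properties.

\textup{(a)} For $\hat\nu$-a.e.\ $\zeta$, the function $\hat P(\cdot,\zeta)$ is
harmonic in $\Omega(\tau(\zeta))$, vanishes on $\{\tau>\tau(\zeta)\}$, and
satisfies $\ip{g,\hat P(\cdot,\zeta)}=1$.

\textup{(b)} Define $\hat\Qop_t$ and $\hat\Qop_t^*$ from $(\hat P,\hat\nu)$ as in
\eqref{eq:Q}. Then $\hat\Qop$ is unitary from $L^2(\hat\nu)$ onto $H$, and
$\Pi_t\hat\Qop=\hat\Qop_t$. Consequently $\hat\Qop_t$ is unitary from
$L^2(\Omega(t),\hat\nu)$ onto $H_t$, and
$\hat\Qop_t\hat\Qop_{t'}^*=\Gop_{t\wedge t'}$.
\end{thm}

\begin{proof}
Fix $s\in J$, and let
\[
  O:=\{x:\Prob_x(M_r\le s\text{ for some }r>0)=1\}.
\]
This Borel set is the fine interior of $\{\tau\le s\}$, and it contains
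$\Omega(s)$. By the strong Markov property and \eqref{eq:left},
$T_O=\inf\{r:M_r>s\}$ almost surely. Hence $\Gop_Of=\Gop_{s+}f$ a.e.\ for
$f\in\Test$, and $H(O)=H_{s+}$ by (F2).

Let $V_1,V_2,\ldots$ be a base for the topology of $\Omega$, and define on $O$
\[
  \tau'(x):=1_{O\sm\Omega(s)}(x)
  \Bigl(\frac12+\sum_{k\ge1}3^{-k-1}1_{\{x\notin V_k\}}\Bigr).
\]
This function is upper semicontinuous on $O$ and injective on $O\sm\Omega(s)$.
Apply Theorem~\ref{thm:Had} and Proposition~\ref{prop:uni} to the process killed
at $T_O$ and the flow $\{\tau'<t\}$, marking the resulting objects with primes.
We have $H'_{0+}=H_s$. So $H_{s+}\ominus H_s$ is the orthogonal sum of
$\Qop'L^2(\nu')$ and the spaces $H'_{t+}\ominus H'_t$ with $0<t\in J'$. The
measure $\nu'$ has no atoms and is carried by $O\sm\Omega(s)\subset\{\tau=s\}$.
The functions $P'(\cdot,\zeta)$, extended by zero off $O$, satisfy (a).

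Let $0<t\in J'$. The level set $\{\tau'=t\}$ is a single nonpolar point $\zeta$,
and by \eqref{eq:Hplus}, $H'_t=\{v\in H'_{t+}:v(\zeta)=0\}$. So
$H'_{t+}\ominus H'_t$ is one-dimensional. It is spanned by the projection of
$\Gop_Og$, which is
\[
  e(x)=\int_0^\infty\Ex_x\bigl[g(X_r);\ r<T_O,\ M'_r=t\bigr]\,\dd r .
\]
This function is nonnegative and vanishes off $O$. By the strong Markov property
it is harmonic in $\Omega(s)$. Put $c=\En(e,e)=\ip{g,e}>0$. Add to $\nu'$ an atom
of mass $c$ at $\zeta$, and set $P'(\cdot,\zeta)=e/c$. The corresponding
integral operator sends $1_{\{\zeta\}}$ to $e$, and these have the same norm.

After doing this for all such $t$, we have a measure on $\{\tau=s\}$ and a kernel
whose integral operator is unitary onto $H_{s+}\ominus H_s$. That operator sends
$1$ to $(\Pi_{s+}-\Pi_s)\Gop g$, so the measure has mass
$\ip{g,(\Gop_{s+}-\Gop_s)g}$. Let $\hat\nu$ be the sum of $\nu$ and these
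measures over $s\in J$. It is finite. The summands live on disjoint sets, so the
kernels combine to a single kernel $\hat P$, and $\hat\Qop$ is unitary onto $H$.

On $H_{s+}\ominus H_s$, the projection $\Pi_t$ is the identity if $s<t$ and zero
otherwise. Multiplication by $1_{\Omega(t)}$ acts in the same way on functions
carried by $\{\tau=s\}$. With Proposition~\ref{prop:uni} this gives
$\Pi_t\hat\Qop=\hat\Qop_t$. Finally, (F1) shows that
$\hat\Qop^*f=\hat\Qop^{-1}\Gop f$, so
$\hat\Qop_t\hat\Qop^*_{t'}f=\Pi_{t\wedge t'}\Gop f=\Gop_{t\wedge t'}f$.
\end{proof}

\section{The random fields}\label{sec:Random}

Both fields are understood as Gaussian Hilbert spaces \cite{Jan}.

\subsection{White noise}
A white noise with intensity $\alpha$, written $\Phi\in\mathrm{WN}(\Omega,\alpha)$,
is a centred Gaussian family $\Phi(\psi)$, $\psi\in L^2(\alpha)$, with covariance
$\int\psi\psi'\,\dd\alpha$. Its restriction to a Borel set $B$ consists of the
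variables $\Phi(\psi)$ with $\psi=0$ off $B$. Restrictions to disjoint sets are
independent.

\subsection{The free field}
For open $D$, a free field $\Psi\in\mathrm{GFF}_0(D)$ is a centred Gaussian
family $\ip{f,\Psi}$, $f\in\Test$, with covariance $\ip{f,\Gop_Df'}$. This is
the field associated with a symmetric Markov process by Dynkin \cite{Dyn}. For
Brownian motion it is the usual Gaussian free field, and for stable processes it
is the fractional Gaussian field with zero exterior data \cite{LSSW}.

If $\Psi\in\mathrm{GFF}_0(\Omega)$, the map $\Gop f\mapsto\ip{f,\Psi}$ extends to
an isometry $v\mapsto\En(v,\Psi)$ on $H$. The \emph{part of $\Psi$ in $D$} is the
field $f\mapsto\En(\Gop_Df,\Psi)$. It is what remains of $\Psi$ after subtracting
the harmonic extension of its values outside $D$.

\section{The free field via the Hadamard operator}\label{sec:GFF}

\subsection{Construction}
We can now state the extension of \cite[Thm.~5.1]{HN}.

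\begin{thm}\label{thm:GFF}
Assume \textup{(A1)--(A3)}, and let $\Omega(t)$ be any flow. For
$\Phi\in\mathrm{WN}(\Omega,\hat\nu)$, define $\Psi_t=\hat\Qop_t\Phi$ by
\[
  \ip{f,\Psi_t}:=\Phi(\hat\Qop_t^*f),\qquad f\in\Test,\quad 0\le t\le1 .
\]

\textup{(a)} We have $\Psi_t\in\mathrm{GFF}_0(\Omega(t))$ for all $t$, and the
increments of $t\mapsto\Psi_t$ are independent.

\textup{(b)} For $t<t'$, the increment $\Psi_{t'}-\Psi_t$ and the restriction of
$\Phi$ to $\Omega(t')\sm\Omega(t)$ generate the same $\sigma$-field, up to null
sets.

\textup{(c)} Every $\Psi\in\mathrm{GFF}_0(\Omega)$ equals $\hat\Qop\Phi$ for a
unique $\Phi\in\mathrm{WN}(\Omega,\hat\nu)$, and then $\Psi_t$ is the part of
$\Psi$ in $\Omega(t)$.

If the flow is continuous, then $(\hat P,\hat\nu)$ is the canonical pair of
Theorem~\ref{thm:Had}, whose kernels are minimal.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:uni},
\[
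  \Ex\bigl[\ip{f,\Psi_t}\ip{f',\Psi_{t'}}\bigr]
  =\int\hat\Qop_t^*f\;\hat\Qop_{t'}^*f'\,\dd\hat\nu
  =\ip{f,\Gop_{t\wedge t'}f'},
\]
which identifies the law of $\Psi_t$. The increment tested against $f$ is
$\Phi(1_{\Omega(t')\sm\Omega(t)}\hat\Qop^*f)$, so increments over disjoint
intervals are independent. The functions $\hat\Qop^*f=\hat\Qop^{-1}\Gop f$ are
dense in $L^2(\hat\nu)$. This gives (b) and the uniqueness in (c). For
existence, put $\Phi(\psi)=\En(\hat\Qop\psi,\Psi)$. This is a white noise
because $\hat\Qop$ is unitary, and $\Phi(\hat\Qop_t^*f)=\En(\Gop_tf,\Psi)$.
\end{proof}

By Remark~\ref{rem:smooth}, for smooth planar flows part (a) is the theorem of
\cite{HN}, up to the normalization of the pair.

\subsection{The infinitesimal increments}
Let the flow be continuous. Then the measure $\lambda$ in \eqref{eq:polar} has
the continuous distribution function $\ip{g,\Gop_tg}$, and $\nu_t$ is carried by
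$\partial\Omega(t)$ for $\lambda$-a.e.\ $t$. The covariance becomes
\[
  \Ex\bigl[\ip{f,\Psi_t}\ip{f',\Psi_{t'}}\bigr]
  =\int_0^{t\wedge t'}\biggl\{\int_{\partial\Omega(s)}
  \Qop^*f\;\Qop^*f'\,\dd\nu_s\biggr\}\dd\lambda(s).
\]
The expression in braces is the covariance of the field obtained by extending a
white noise on $\partial\Omega(s)$, of intensity $\nu_s$, into $\Omega(s)$ with
the Martin kernels $P(\cdot,\zeta)$. So the description in \cite{HN} of the free
field as a sum of independent infinitesimal harmonic fields remains valid, with
$\dd\lambda(s)$ in place of $\dd s$.

\subsection{Space-filling curves}
Let $\Omega\subset\R^d$ be a bounded domain, and let
$\gamma\colon[0,1]\to\R^d$ be a continuous curve which covers $\Omega$, with
$\gamma(1)\notin\Omega$. The sets $\Omega(t)=\Omega\sm\gamma([t,1])$ form a flow.
Here $\tau(x)$ is the last time at which $\gamma$ visits $x$, so $\tau$ is
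injective. Sheffield \cite[Sec.~2.7]{Sh} describes how exploring a simply
connected planar domain along a space-filling curve encodes the free field by
one Brownian motion. He leaves the required density statement to the reader, and
remarks that there are analogous constructions in higher dimensions. The next
result proves the density statement in our generality and identifies the vectors
for which it holds.

\begin{cor}
Suppose that points are polar and that $\tau$ is injective. Then the flow is
continuous. For $v\in H$, the vectors $\Pi_tv$ $(0\le t\le1)$ span a dense
subspace of $H$ if and only if $\Qop^{-1}v\ne0$ $\nu$-a.e. This is the case for
$v=\Gop g$. The process $\beta_t:=\ip{g,\Psi_t}$ is a Brownian motion run with
the clock $\ip{g,\Gop_tg}$, and it determines the field:
\[
  \ip{f,\Psi_t}=\int_0^t\ip{f,P(\cdot,\tau^{-1}(s))}\,\dd\beta_s,
  \qquad f\in\Test .
\]
\end{cor}

\begin{proof}
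The level sets of $\tau$ are polar, so $J=\emptyset$ by \eqref{eq:Hplus}. Since
$\tau$ is Borel and injective, the sets $\Omega(t)$ generate the Borel
$\sigma$-field of $\Omega$, by the Lusin--Souslin theorem. Let $v=\Qop\psi$, so
that $\Pi_tv=\Qop(1_{\Omega(t)}\psi)$. Then $\Qop\psi'$ is orthogonal to all
$\Pi_tv$ exactly when $\psi\psi'=0$ $\nu$-a.e. This proves the criterion. For
$v=\Gop g$ we have $\psi=\Qop^*g=1$, and so $\beta_t=\Phi(1_{\Omega(t)})$. It
follows that $\Phi(\phi\circ\tau)=\int\phi\,\dd\beta$, first for step functions
and then for all $\phi\in L^2(\lambda)$. Apply this with
$\phi\circ\tau=\Qop_t^*f$.
\end{proof}

For the Laplacian or a fractional Laplacian in a bounded domain of dimension
$d\ge2$, one may take $g=1$. Along any such curve, the total masses
$\ip{1,\Psi_t}$ then determine the whole field.

\begin{rem}
(a) The closing remark of \cite{HN} proposes an extension to the operators
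$\operatorname{div}\frac1\omega\nabla$ with a smooth positive weight $\omega$.
Theorem~\ref{thm:GFF} provides it on Greenian domains, and also allows
measurable weights bounded away from $0$ and $\infty$.

(b) The same remark mentions the biharmonic operator. It does not generate a
Markov process, and our method does not apply to it.
\end{rem}

\end{document}
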